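\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bq{{\mathbb Q}}
\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bk{{\Bbbk}}
\newcommand\sco{{\mathscr O}}
\newcommand\sca{{\mathscr A}}
\newcommand\sck{{\mathscr K}}
\newcommand\scl{{\mathscr L}}
\newcommand\scm{{\mathscr M}}
\newcommand\scv{{\mathscr V}}
\newcommand\hh{{\mathsf H}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[Optimal degree bounds for section rings]{Optimal degree bounds for section rings of $\bq$-divisors}
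\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the degrees of generators and relations of the section ring of an ample $\bq$-divisor on any smooth projective variety, and of a big $\bq$-divisor with finitely generated section ring on any smooth projective surface. The bound depends only on the largest local index of the divisor and on one positivity threshold, and it extends to all syzygies of the residue field. On every smooth projective variety it is asymptotically optimal for each ratio of these two invariants. For effective divisors on projective space we determine the degree of generation exactly, correcting a theorem of Landesman, Ruhm and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a $\bq$-divisor on a smooth projective variety $X$, with \textbf{section ring} $R(X,D):=\bigoplus_{d\ge0}H^0(X,\lfloor dD\rfloor)$. If $D$ is integral and sufficiently ample, this ring is generated in degree $1$ with relations in degree $2$ \cite{mumford}, and it is even Koszul \cite{backelin,pareschi}. Denominators force generators of higher degree, and one would like to know how high.

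On curves, Voight--Zureick-Brown \cite{vzb} and Landesman--Ruhm--Zhang \cite{lrz-spin} treated log canonical and log spin divisors. O'Dorney \cite{odorney} treated all $\bq$-divisors on $\bp^1$, and Cerchia--Franklin--O'Dorney \cite{cfo} treated effective divisors in genus one. O'Dorney's bound uses least common multiples of all but one of the denominators. He suggested that a better bound might exist in terms of the individual denominators and $1/\deg D$ \cite[Remark after Theorem 8]{odorney}.

In higher dimension, the best bounds known to us are those of Landesman--Ruhm--Zhang \cite{lrz}. Write $D=\sum_i\alpha_iD_i$ with distinct prime divisors $D_i$, and let $k_i$ be the denominator of $\alpha_i$. On $\bp^m$, put
\[
a_i:=\deg D_i,\qquad \ell:=\lcm_j k_j,\qquad \ell_i:=\lcm_{j\ne i}k_j .
\]
If the $D_i$ include $m+1$ independent hyperplanes, then \cite[Theorem 1.1.2]{lrz} bounds the generators by $\omega:=\sum a_i\ell_i$ and the relations by $\max(2\omega,\ \omega+\max_i a_i/\deg D)$. For an arbitrary divisor, $\omega$ is replaced by $\omega':=(m+1)\ell+\omega$ \cite[Corollary 1.1.4]{lrz}. The same paper gives a bound of this kind for Hirzebruch surfaces, and asks about arbitrary rational surfaces \cite[Question 5.1.1]{lrz}.

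We show that one only has to combine the denominators of components passing through a common point. We find the optimal form of the resulting bound, and prove it without any rationality hypothesis on $X$.

\subsection{Main Results and Outline}
For $D$ as above and $x\in X$, define
\[
e_x:=\lcm\{k_i:x\in D_i\},\qquad q:=\max_{x\in X}e_x,\qquad \Delta:=\sum_i\Bigl(1-\frac1{k_i}\Bigr)D_i .
\]
Let $R=R(X,D)$, let $\bk$ be the ground field, and let $t_p$ be the largest degree in which $\Tor^R_p(\bk,\bk)$ is nonzero. Then $t_1$ is the largest degree of a minimal generator of $R$, and the relations are generated in degrees at most $t_2$. Our first result concerns effective divisors.

\begin{thm}\label{thm:effective}
Let $D\neq0$ be an effective $\bq$-divisor on $\bp^m$. The largest degree of a minimal generator of $R(\bp^m,D)$ is exactly $q$, and the relations are generated in degrees at most $2q$. More generally, $t_p\le pq$ for all $p$.
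\end{thm}

\begin{rem}
Theorem 1.1.1 of \cite{lrz} asserts generation in degrees at most $\max k_i$. This is false for $m\geq2$. For $D=\frac12V(x_0)+\frac13V(x_1)$ on $\bp^2$, the section $x_2^5/(x_0^3x_1^2)$ is a minimal generator of degree $6$. The proof in \cite{lrz} uses a partial fraction decomposition that fails when two components meet.
\end{rem}

For divisors that need not be effective, the bound is given by the following function of real numbers $q>0$ and $\nu\ge0$:
\begin{equation}\label{eq:phi}
\Phi(q,\nu):=\nu+\max_{0<e\le q}e\Bigl(\Bigl\lfloor\frac\nu e\Bigr\rfloor+1\Bigr)
=\max\Bigl(\nu+jq,\ \Bigl(2+\frac1j\Bigr)\nu\Bigr),
\end{equation}
where $e$ is real and $j=\lfloor\nu/q\rfloor+1$. This function is nondecreasing in each variable and homogeneous of degree one. It equals $\max(q+\nu,3\nu)$ when $q\ge\nu$, and it is always at most $q+2\nu$.

\begin{thm}\label{thm:ample}
Every smooth projective variety $X$ has a nef divisor $G$ with the following property. Let $D$ be an ample $\bq$-divisor on $X$, and put
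\[
\nu:=\inf\{\lambda\ge0:\ \lambda D-G-\Delta'\text{ is ample for all }0\le\Delta'\le\Delta\}.
\]
Then $R(X,D)$ is generated in degrees at most $\Phi(q,\nu)$, with relations generated in degrees at most $2\Phi(q,\nu)$. More generally, $t_p\le p\,\Phi(q,\nu)$ for all $p$.

On $\bp^m$ one can take $G=0$, so that $\nu=\deg\Delta/\deg D$.
\end{thm}

Theorem~\ref{thm:ample-full} is a slightly more precise version. The next result shows that $\Phi$ cannot be replaced by a smaller nondecreasing homogeneous function, for generators or for relations, on any $X$.

\begin{thm}\label{thm:tight}
\begin{enumerate}
\item Fix $X$, a divisor $G$ as in Lemma~\ref{lem:G}, and real numbers $q_0,\nu_0,\epsilon>0$. For every sufficiently large $s$ there is an ample $\bq$-divisor on $X$ with $q\le sq_0$ and $\nu\le s\nu_0$ whose section ring has a minimal generator of some degree $d>(1-\epsilon)\Phi(sq_0,s\nu_0)$ and a minimal relation of degree $2d$.
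\item Let $m\ge1$, and let $q>N\ge1$ be coprime integers. There is an ample $\bq$-divisor on $\bp^m$ with this value of $q$ and with $\lfloor\nu\rfloor=N$ whose section ring has a minimal generator of degree $q+N$ and a minimal relation of degree $2(q+N)$. It attains the bounds of Theorem~\ref{thm:ample-full} exactly.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose $D$ is supported on $r$ hyperplanes of $\bp^m$ in general position, with all $k_i\le k$ and $\deg D\ge1$. Then $\Phi(q,\nu)\le k^m+2r$, while $\omega$ can be exponential in $k$ already for $r=k$.

More generally, under the hypothesis of \cite[Theorem 1.1.2]{lrz} each $e_x$ divides some $\ell_i$ with $a_i=1$. It follows that $\Phi(q,\nu)\le\max(q+\nu,3\nu)\le\omega$ as soon as $\deg D\ge3/\min\ell_i$. For divisors of still smaller degree, $\omega$ can be the better bound. Proposition~\ref{prop:small} addresses that range, and it improves on $\omega'$ for every ample divisor.
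\end{rem}

On surfaces we can remove the ampleness hypothesis. Let $D$ be a big $\bq$-divisor on a smooth projective surface $X$. By Zariski \cite{zariski}, replacing $D$ by the positive part of its Zariski decomposition does not change $R(X,D)$, and this ring is finitely generated if and only if the positive part is semiample. In that case the positive part is the pullback of an ample divisor under a birational morphism. So the following theorem covers every big divisor for which a bound can exist.

\begin{thm}\label{thm:surface}
Let $f\colon X\to Y$ be a birational morphism from a smooth projective surface to a normal projective surface. There is a nef divisor $G$ on $X$ with the following property. Let $D=f^*D_Y$, where $D_Y$ is an ample $\bq$-Cartier $\bq$-divisor, and let $q$ now denote the largest local Cartier index of $D_Y$. Let $\nu$ be the infimum of those $\lambda\ge0$ for which some effective integral $f$-exceptional divisor $Z$ makes
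\[
\lambda D-Z-G-\Delta'\quad\text{ample for all }0\le\Delta'\le\Delta .
\]
Then $\nu$ is finite, and $R(X,D)$ is generated in degrees at most $\Phi(q,\nu)$, with relations generated in degrees at most $2\Phi(q,\nu)$. More generally, $t_p\le p\,\Phi(q,\nu)$ for all $p$.
\end{thm}

In particular, this gives the degree bounds on arbitrary rational surfaces sought in \cite[Question 5.1.1]{lrz}; see Remark~\ref{rem:notbig} for divisors that are not big. Corollary~\ref{cor:hirz} makes the bound explicit on Hirzebruch surfaces.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:complexes} develops the method. Section~\ref{sec:ample} proves Theorems~\ref{thm:effective}, \ref{thm:ample} and~\ref{thm:tight}, and Section~\ref{sec:surfaces} proves Theorem~\ref{thm:surface}. Section~\ref{sec:questions} describes what remains open.

\section{Notation}\label{sec:notation}
\refstepcounter{subsection}

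The field $\bk$ is algebraically closed, of any characteristic, and $X$ is a smooth projective variety of dimension $m\ge1$. For a $\bq$-divisor $A$, we regard $\sco(A):=\sco_X(\lfloor A\rfloor)$ as a sheaf of rational functions, and we write $H^j(A)$ for its cohomology. For a vector bundle $\scv$ we put $\scv(A):=\scv\otimes\sco(A)$. Inequalities, minima and maxima of divisors are taken coefficient by coefficient. Braces denote fractional parts.

Let $\Lambda$ be the group generated by the integral divisors and the $D_i/k_i$. Then $D\in\Lambda$, and $0\le\{A\}\le\Delta$ for all $A\in\Lambda$.

For a $\bq$-divisor $A$ and an integer $s$, define the graded $R$-modules
\[
M_s(A):=\bigoplus_{d\ge s}H^0(A+dD),\qquad M(A):=M_0(A).
\]
Thus $M_s(A)=M(A+sD)(-s)$. For an integral divisor $L$, let $U(L)\subseteq M(L)$ be the submodule generated by the degree zero part $H^0(L)$.

All modules are graded and bounded below. We write $t_p(M)$ for the supremum of the degrees in which $\Tor_p^R(M,\bk)\neq0$, so $t_p=t_p(\bk)$. If $R=S/I$ is a minimal presentation by a polynomial ring, then $I/S_+I$ is a quotient of $\Tor_2^R(\bk,\bk)$. This is why $t_2$ bounds the relations.

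Fix a very ample divisor $H$ and an integer $\rho\ge1$ such that $\sco_X$ is $\rho$-regular with respect to $H$, in the sense of Castelnuovo--Mumford.

\begin{defn}
A $\bq$-divisor $A$ is \textbf{regular} if $H^j(A-iH)=0$ for all $j\ge1$ and $0\le i\le j\rho$.
\end{defn}

If $A$ is regular, then $\sco(A)$ has no higher cohomology. It is also $0$-regular, and hence globally generated. On $\bp^m$ we take $H$ to be a hyperplane and $\rho=1$. There $A$ is regular if and only if $\deg\lfloor A\rfloor\ge0$.

\begin{lem}\label{lem:G}
There is a nef integral divisor $G$ such that every integral divisor $L$ with $L+\rho H-G$ ample is regular. On $\bp^m$ one can take $G=0$. In characteristic zero one can take $G=K_X+(m+1)\rho H$.
\end{lem}

\begin{proof}
By Fujita's vanishing theorem \cite{fujita}, there is $g\ge0$ such that $H^j(gH+L')=0$ for all $j\ge1$ and all nef integral $L'$. Then $G=(g+(m+1)\rho)H$ works. The case of $\bp^m$ is clear. The last claim follows from Kodaira vanishing, which also shows that $K_X+(m+1)\rho H$ is $0$-regular, hence nef.
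\end{proof}

We fix such a $G$. It is the divisor of Theorem~\ref{thm:ample}.

\section{Complexes of Section Modules}\label{sec:complexes}

Throughout this section, fix integers $b\ge0$ and $n\ge1$, and put $B:=b+n$. We give conditions that imply $t_p\le pB$ for all $p$.

\subsubsection*{Idea of the proof}
We approximate $M(A)$ by the modules $U(\lfloor A+cD\rfloor)(-c)$ for $0\le c\le b$. In any given degree, and near any given point, one of these approximations is exact. The higher terms of the resulting complex are again modules of the form $M(A')$. They lose at most one copy of $\Delta$ in positivity, whatever the dimension of $X$. Each $U(L)$ is in turn approximated by a free module, with higher terms of the same form. An induction on $p$ then treats all these modules at once.

Inductions over a family of modules, and the use of complexes with small homology, come from the study of Koszul algebras \cite{chtv,cc}. The two complexes we use are a resolution given by Arapura \cite{arapura} and a version of the Taylor complex \cite{taylor}. Windows of consecutive degrees also appear in weighted embeddings of orbifolds \cite{rt}.

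\subsection{A Criterion for Linear Growth}
For a module $M$, put
\[
r_p(M):=\max_{0\le i\le p}\bigl(t_i(M)-iB\bigr),
\]
with $r_p=-\infty$ for $p<0$. Call $M$ \textbf{$s$-small} if $r_p(M)\le s+r_p(\bk)$ for all $p$.

\begin{lem}\label{lem:small}
An extension of $s$-small modules is $s$-small. A module that vanishes in degrees greater than $s$ is $s$-small. If $g\in R_+$ is a homogeneous nonzerodivisor on $M$ and $M/gM$ is $s$-small, then so is $M$.
\end{lem}

\begin{proof}
The first claim follows from the long exact sequence of $\Tor$, and the second follows by filtering by degree. For the third, $g$ acts as zero on $\Tor^R_i(M,\bk)$, so this group injects into $\Tor^R_i(M/gM,\bk)$.
\end{proof}

A \textbf{complex over $M$} is a complex $\cdots\to C_1\to C_0\to M\to0$ of graded modules, not necessarily exact. We place $M$ in position $-1$ and write $\hh_i$ for the homology in position $i$.

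\begin{prop}\label{prop:criterion}
Let $\scl$ and $\scm$ be families of modules, with $\bk\in\scl$. Assume the following.
\begin{enumerate}
\item[(A)] Over each $U\in\scl$ there is a complex in which $C_0$ is free on generators of degree $0$ and maps onto $U$. For $i\ge1$, the term $C_i$ is a finite sum of modules $M(b-iB)$ with $M\in\scm$. For $i\ge0$, the module $\hh_i$ is $(i+1)B$-small.
\item[(B)] Over each $M\in\scm$ there is a complex in which $C_0$ is a finite sum of modules $U(-c)$ with $U\in\scl$ and $c\le b$. For $i\ge1$, the term $C_i$ is a finite sum of modules $M'(-B)$ with $M'\in\scm$. For $i\ge-1$, the module $\hh_i$ is $(b+(i+1)B)$-small.
\end{enumerate}
Then $t_p\le pB$ for all $p$.
\end{prop}

Here $M(b-iB)$, $U(-c)$ and $M'(-B)$ denote shifts of the grading.

\begin{proof}
Break a complex over $M$ into the short exact sequences that relate its terms, cycles, boundaries and homology. The long exact sequences of $\Tor$ give
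\begin{equation}\label{eq:rp}
r_p(M)\le\max_{i\ge0}\bigl\{r_p(\hh_{-1}),\ r_{p-i}(C_i)-iB,\ r_{p-i-1}(\hh_i)-(i+1)B\bigr\}.
\end{equation}
We show by induction on $p$ that $r_p\le0$ on $\scl$ and $r_p\le b$ on $\scm$. This is trivial for $p<0$. Assume it for all smaller indices. Then \eqref{eq:rp} and (A) give $r_p\le0$ on $\scl$, since $\hh_{-1}=0$ there. In particular $r_p(\bk)\le0$. Now \eqref{eq:rp} and (B) give $r_p\le b$ on $\scm$.
\end{proof}

In every application, $\scl$ consists of $\bk$ and the modules $U(L)$ with $L$ integral and regular. The family $\scm$ consists of the modules $M(A)$ for $A$ in a suitable set $\sca$ of $\bq$-divisors.

\subsection{Two Complexes}

\subsubsection*{The linear complex}
The kernel of the evaluation map of a $0$-regular sheaf is $\rho$-regular \cite[Lemma 3.1]{arapura}. Iterating, as in \cite[Corollary 3.2]{arapura}, we obtain for each regular integral divisor $L$ an exact complex of vector bundles
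\begin{equation}\label{eq:linear}
\cdots\to V_2\otimes\sco(-2\rho H)\to V_1\otimes\sco(-\rho H)\to V_0\otimes\sco\to\sco(L)\to0 .
\end{equation}
Here the $V_i$ are finite-dimensional vector spaces and $V_0=H^0(L)$. Let $\sck_i\subseteq V_i\otimes\sco(-i\rho H)$ be the kernel of the differential. It is a vector bundle.

\begin{lem}\label{lem:linear}
Let $i\ge0$, and suppose that $A-i\rho H$ is regular. Then $H^1(\sck_i(A))=0$. Consequently, after twisting \eqref{eq:linear} by $\sco(A)$, the complex of global sections is exact in position $i-1$. In particular, $H^0(L)\cdot H^0(A)=H^0(L+A)$ if $A$ is regular.
\end{lem}

\begin{proof}
The bundle $\sck_i$ is resolved by the terms of \eqref{eq:linear} in positions greater than $i$. So it suffices that $H^j(A-(i+j)\rho H)=0$ for all $j\ge1$, which holds by regularity.
\end{proof}

\begin{lem}\label{lem:A}
Suppose that $nD\in\sca$. Suppose also, for all $i\ge1$, that $(iB-b)D-i\rho H\in\sca$ and that $dD-i\rho H$ is regular for $d>iB$. Then {\rm(A)} holds.
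\end{lem}

\begin{proof}
Over $\bk$, use the complex $M_n(0)\to R\to\bk$, whose homology lies in degrees less than $n=B-b$. Over $U(L)$, use
\[
C_0=V_0\otimes R,\qquad C_i=V_i\otimes M_{iB-b}(-i\rho H)\quad(i\ge1),
\]
with the differentials of \eqref{eq:linear}. By Lemma~\ref{lem:linear}, $\hh_i$ vanishes in degrees greater than $(i+1)B$.
\end{proof}

\subsubsection*{The Taylor complex}

\begin{lem}\label{lem:taylor}
Let $A$ be a $\bq$-divisor, and let $(A_c)_{c\in W}$ be a finite family of $\bq$-divisors with $A_c\le A$. For nonempty $J\subseteq W$, put $A_J:=\min_{c\in J}A_c$. Suppose that all $A_J$ are regular, and that near each point of $X$ we have $\lfloor A_c\rfloor=\lfloor A\rfloor$ for some $c$. Then the complex
\[
\cdots\to\bigoplus_{|J|=2}H^0(A_J)\to\bigoplus_{c\in W}H^0(A_c)\to H^0(A)\to0,
\]
whose maps are alternating sums of inclusions, is exact.
\end{lem}

\begin{proof}
Put $A_\emptyset=A$, and consider the corresponding complex of sheaves. On an open set where $\lfloor A_c\rfloor=\lfloor A\rfloor$, we have $\sco(A_{J\cup\{c\}})=\sco(A_J)$ for every $J$. There the complex is the cone of an isomorphism. Hence it is a finite resolution of $\sco(A)$ by sheaves without higher cohomology, and it stays exact on global sections.
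\end{proof}

From now on, given $A$ and a nonempty set $W\subseteq\{0,\dots,b\}$, we use the family
\begin{equation}\label{eq:family}
L_c:=\lfloor A+cD\rfloor,\qquad A_c:=L_c-cD,\qquad A_J=A-\max_{c\in J}\{A+cD\}.
\end{equation}
Note that $\lfloor A_c+dD\rfloor=\lfloor A+dD\rfloor$ on any open set where $(d-c)D$ or $A+cD$ is integral.

\begin{lem}\label{lem:B}
Suppose that $dD$ is regular for $d\ge n$. Suppose that for each $A\in\sca$ there is a set $W$ such that:
\begin{enumerate}
\item $L_c$ is regular for all $c\in W$;
\item for all nonempty $J\subseteq W$, we have $A_J+BD\in\sca$, and $A_J+dD$ is regular for $d>b$;
\item for all $d>b$ and $x\in X$, there is $c\in W$ with $d-c\ge n$ such that $(d-c)D$ or $A+cD$ is integral near $x$.
\end{enumerate}
Then {\rm(B)} holds.
\end{lem}

\begin{proof}
Put
\[
C_0=\bigoplus_{c\in W}U(L_c)(-c),\qquad C_i=\bigoplus_{|J|=i+1}M_B(A_J)\quad(i\ge1).
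\]
By Lemma~\ref{lem:linear}, the degree $d$ part of $U(L_c)(-c)$ is $H^0(A_c+dD)$ whenever $d-c\ge n$. This holds for all $c\in W$ when $d\ge B$. So alternating sums of inclusions define a complex over $M(A)$.

For $d>b$, apply Lemma~\ref{lem:taylor} to $A+dD$ and the divisors $A_c+dD$ with $d-c\ge n$. It shows that $\hh_{-1}$ vanishes in degree $d$, and that all $\hh_i$ vanish in degree $d$ if $d\ge B$.
\end{proof}

\section{Section Rings of Ample Divisors}\label{sec:ample}

In this section $D$ is ample. We begin with effective divisors on $\bp^m$, then prove the general bound, and then show that it is tight.

\subsection{Effective Divisors on Projective Space}

\begin{lem}\label{lem:lower}
For every ample $\bq$-divisor on $X$ we have $t_1\ge q$.
\end{lem}

\begin{proof}
Fix $x$, and choose $d>0$ with $dD$ integral and globally generated. Some monomial of degree $d$ in the minimal generators does not vanish at $x$. For any of its factors $g\in R_c$, the effective $\bq$-divisor $\dv g+cD$ misses $x$. Hence $e_x$ divides $c$.
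\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
By Lemma~\ref{lem:lower}, it suffices to show that $t_p\le pq$. Take $n=1$, $b=q-1$ and $B=q$. Let $\sca$ consist of all regular $\bq$-divisors together with
\[
A^{(i)}:=((i-1)q+1)D-iH\qquad(i\ge1).
\]
All $dD$ with $d\ge0$ are regular. Since $q\ge k_i$ for every $i$ and $D\ne0$, we have $\deg\lfloor qD\rfloor\ge1$. So $dD-iH$ is regular for $d\ge iq$, and Lemma~\ref{lem:A} gives (A).

For $A\in\sca$, let $W$ be the set of $c\in\{0,\dots,q-1\}$ with $A+cD$ regular. It contains $q-1$. Let $c_0$ be its least element. Since $D$ is effective, $A_J+dD\ge L_{c_0}$ for all $d\ge q$. This proves conditions (1) and (2) of Lemma~\ref{lem:B}.

It remains to check (3). The inequality $d-c\ge1$ is automatic. If $A$ is regular, then $W=\{0,\dots,q-1\}$, and we choose $c\equiv d\pmod{e_x}$.

If $A=A^{(i)}$, let $s$ be the largest multiple of $e_x$ that is at most $iq$, and put $c=s-(i-1)q-1$. Then $0\le c\le q-1$, and $A+cD=sD-iH$ is integral near $x$. If $x\in\supp D$, then $\deg\lfloor e_xD\rfloor\ge1$ and $s\ge ie_x$. Otherwise $s=iq$. In both cases $\deg\lfloor sD\rfloor\ge i$, so $c\in W$. Thus (B) holds, and Proposition~\ref{prop:criterion} applies.
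\end{proof}

\begin{rem}
For $m\ge2$, the bound $2q$ is attained by $D=\frac{q+1}qV(x_0)$. Identify $R_q$ with the forms of degree $q+1$. All products of elements of lower degree are divisible by $x_0$. So $x_1^{q+1}$, $x_1^qx_2$ and $x_1^{q-1}x_2^2$ belong to a minimal generating set, and they satisfy a quadratic relation.
\end{rem}

\subsection{Bounds for Arbitrary Ample Divisors}
Let $\nu$ be as in Theorem~\ref{thm:ample}, and put $N:=\lfloor\nu\rfloor$. For a positive integer $e$, let $e^+$ be the least multiple of $e$ greater than $N$. Since $e^+=e(\lfloor\nu/e\rfloor+1)$, the following result implies Theorem~\ref{thm:ample}.

\begin{thm}\label{thm:ample-full}
Let $D$ be an ample $\bq$-divisor on $X$, and let $B:=N+\max_xe_x^+$. Then $t_p\le pB$ for all $p$.
\end{thm}

We will use the set
\begin{equation}\label{eq:A}
\sca:=\{A\in\Lambda:\ A+\rho H-G-\Delta'\text{ is ample for all }0\le\Delta'\le\Delta\}.
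\end{equation}
The next lemma includes a divisor $Z$ for use in Section~\ref{sec:surfaces}. In the present section $Z=0$.

\begin{lem}\label{lem:positive}
Let $D$ be nef, and let $B=b+n$ with $b\ge0$ and $n\ge1$. Let $Z$ be an integral divisor such that $nD-Z-G-\Delta'$ is ample for all $0\le\Delta'\le\Delta$. Suppose that for each $x\in X$ there is an integer $c$ with $n\le c\le B$ and $cD$ integral near $x$. Then:
\begin{enumerate}
\item if $A\in\sca$ and $c\ge0$, then $A+cD$ lies in $\sca$ and is regular;
\item if $A\in\sca$ and $d\ge n$, then $A_J-Z+dD\in\sca$ for $A_J$ as in \eqref{eq:family}, and $A-Z+dD\in\sca$;
\item if $i\ge1$, $0\le i'\le i$ and $d\ge iB-b$, then $dD-iZ-i'\rho H\in\sca$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $\Delta'=\{A\}$ in \eqref{eq:A} shows that each $A\in\sca$ is regular. Also $\sca$ is stable under adding nef elements of $\Lambda$. This proves (1). It also proves (2), because $0\le A-A_J\le\Delta$ and $dD-Z-\Delta'$ is ample for $d\ge n$.

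For (3), the hypothesis says that $nD-Z-\rho H\in\sca$. Since $iB-b=n+(i-1)B$, it suffices to show that $BD-Z-\rho H$ is nef. Let $\gamma$ be an irreducible curve. Choose $x\in\gamma$, and choose $c$ as in the hypothesis. The divisor $\lfloor cD\rfloor-Z-\rho H$ is regular, hence nef. The effective divisor $\{cD\}$ misses $x$, so its support does not contain $\gamma$. Therefore
\[
(BD-Z-\rho H)\cdot\gamma\ge(cD-Z-\rho H)\cdot\gamma\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample-full}]
Take $n=N+1$ and $b=\max_xe_x^+-1$. Then $B=b+n$ and $n\le e_x^+\le b+1$. As $n>\nu$, Lemma~\ref{lem:positive} applies with $Z=0$. Its part (3) gives the hypotheses of Lemma~\ref{lem:A}, and shows that $dD$ is regular for $d\ge n$.

Take $W=\{0,\dots,b\}$ in Lemma~\ref{lem:B}. Conditions (1) and (2) there follow from parts (1) and (2) of Lemma~\ref{lem:positive}. For condition (3), we claim that for all $d>b$ and all $x$,
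\begin{equation}\label{eq:window}
\text{there is }c\in W\text{ with }d-c\ge n\text{ and }e_x\mid d-c .
\end{equation}
If $d<B$, take $c=d-e_x^+$. If $d\ge B$, then $d-c\ge n$ for all $c\in W$, and $W$ contains every residue modulo $e_x$. So Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Tightness of the Bounds}
Say that a decomposition $d=c+c'$ with $c,c'>0$ is \textbf{exact at $x$} if $\lfloor cD\rfloor+\lfloor c'D\rfloor=\lfloor dD\rfloor$ near $x$. Equivalently, $\{c\alpha_i\}+\{c'\alpha_i\}=\{d\alpha_i\}$ whenever $x\in D_i$.

\begin{lem}\label{lem:witness}
Let $x\in X$ and $d>e_x^+$. Suppose that $R_c=0$ or $R_{c'}=0$ whenever $d=c+c'$ is exact at $x$. Then $R$ has a minimal generator of degree $d$ and a minimal relation of degree $2d$.
\end{lem}

\begin{proof}
Since $d>N$, the sheaf $\sco(dD)$ is globally generated. So evaluation at $x$ is a nonzero linear form $\theta$ on $R_d$. By hypothesis it vanishes on $(R_+^2)_d$. This gives the generator.

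Let $R=S/I$ be a minimal presentation, and let $T$ be a variable of degree $d$. Map $S$ to $\bk[T]/(T^3)$ by sending each generator $g$ of degree $d$ to $\theta(g)T$, and the other generators to $0$. Since $I\subseteq S_+^2$, this map kills all relations of degree other than $2d$. Suppose there is no minimal relation of degree $2d$. Then the map factors through $R$. In degree $2d$ it gives a linear form $\theta_2$ on $R_{2d}$ with
\[
\theta_2(gg')=\theta(g)\theta(g')\quad(g,g'\in R_d),\qquad \theta_2(R_cR_{2d-c})=0\quad(0<c<d).
\]

Take $c=e_x^+$, and put $L'=2\lfloor dD\rfloor$ and $L''=\lfloor cD\rfloor+\lfloor(2d-c)D\rfloor$. By Lemma~\ref{lem:linear}, we have $R_d^2=H^0(L')$ and $R_cR_{2d-c}=H^0(L'')$. So $\theta_2$ is evaluation at $x$ on $H^0(L')$, and it vanishes on $H^0(L'')$.

Let $L=\min(L',L'')$. Near $x$ we have $L''=\lfloor2dD\rfloor\ge L'$, so $L=L'$ there. Also $L=2(dD-\Delta')$ for some $0\le\Delta'\le\Delta$. Hence $L+\rho H-G$ is ample, and $L$ is globally generated. A section of $L$ that does not vanish at $x$ lies in both $H^0(L')$ and $H^0(L'')$, which is a contradiction.
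\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(2)]
Choose an integer $u$ with $Nu\equiv1\pmod q$. Let $H_0$ be a hyperplane, and let $C$ be a reduced hypersurface of degree $a=3Nq+1$ that does not contain $H_0$. Put
\[
D=\frac uq(H_0-C)+\bigl(3Nu+3(q-1)\bigr)H_0 .
\]
Then $\deg D=3(q-1)$ and $\deg\Delta=(a+1)(1-1/q)$, so $\nu=N+2/(3q)$. All $e_x$ are $1$ or $q$, so $B=q+N$. Moreover
\[
\deg\lfloor ND\rfloor=3N(q-1)-\frac1q-a\Bigl(1-\frac1q\Bigr)=-1,
\]
so $R_N=0$. Let $x\in H_0$ and $d=q+N$. Since $\{du/q\}=1/q$, every decomposition of $d$ that is exact at $x$ has a summand divisible by $q$. The other summand is then $N$. Now apply Lemma~\ref{lem:witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(1)]
By \eqref{eq:phi}, there are an integer $j\ge1$ and positive real numbers $e_0<q_0$ and $w_0<\nu_0$ with
\[
(j-1)e_0<w_0<je_0,\qquad w_0+je_0>(1-\epsilon)\Phi(q_0,\nu_0).
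\]
Fix an integer $k>j$ so large that $w_0/(1-j/k)<\min(\nu_0,je_0)$. Fix distinct primes $p_1,\dots,p_{m-1}\equiv1\pmod k$, and let $h$ be their product.

Now let $s\to\infty$. By the prime number theorem for arithmetic progressions, there is a further prime $p_m\equiv1\pmod k$ such that $e:=hp_m$ is asymptotic to $se_0$. Choose an integer $w=sw_0+O(1)$ with $h\mid w$ and $w\equiv j\pmod k$, and put $d:=w+je$. For large $s$ we have $e\le sq_0$ and
\[
(j-1)e<w<\frac w{1-j/k}<\min(s\nu_0,je),\qquad d>(1-\epsilon)\Phi(sq_0,s\nu_0).
\]
In particular $e\nmid w$, so $p_m\nmid d$. Fix such an $s$.

Choose general $H_1,\dots,H_m\in|H|$ and a point $x$ of their finite intersection. For large $a$, let $C\in|aH|$ be general, so that $C$ misses this intersection. Put
\[
D=\sum_{i<m}\frac1{p_i}H_i+\frac u{p_m}H_m-\frac1kC .
\]
Here $u$ is the integer with $ud\equiv1\pmod{p_m}$ for which $D\sim_\bq\delta H$ with
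\[
\frac{a(1-j/k)}w-1\le\delta<\frac{a(1-j/k)}w .
\]
For large $a$, the divisor $D$ is ample.

The index of $D$ at a point of $\bigcap H_i$ is $e$. At any other point it is at most $ke/p_i\le e$ for some $i$. So $q=e$. By Bertini's theorem, the $H_i$ and $C$ are reduced, and they are irreducible if $m\ge2$. Hence each $0\le\Delta'\le\Delta$ is numerically equivalent to $\mu H$ for some $\mu\le a+m$. If $gH-G$ is nef, it follows that $\nu\le(a+m+g)/\delta$. This tends to $w/(1-j/k)$ as $a\to\infty$. So for large $a$ we have $\nu<\min(s\nu_0,je)$, and hence $e_x^+\le je<d$.

Suppose $0<c\le w$ and $c$ is congruent to one of $1,\dots,j$ modulo $k$. Then $\{-c/k\}\ge1-j/k$. So $\lfloor cD\rfloor\sim rH$ with $r\le w\delta-a(1-j/k)<0$, and $R_c=0$.

Let $d=c+c'$ be exact at $x$. For $i<m$ we have $\{d/p_i\}=0$, so $h$ divides both $c$ and $c'$. Since $\{du/p_m\}=1/p_m$, the prime $p_m$ divides one of them. So we may assume that $c=ie$. If $i<j$, then $c<w$ and $c\equiv i\pmod k$, so $R_c=0$. If $i\ge j$, then $c'=w-(i-j)e$ with $0\le i-j\le j-1$. Then $c'\equiv j-(i-j)\pmod k$, so $R_{c'}=0$. Lemma~\ref{lem:witness} completes the proof.
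\end{proof}

\subsection{Divisors of Small Degree on Projective Space}
When $\deg D$ is close to its least possible value $1/\ell$, the number $\nu$ is large. The following refinement of the extremal ray method of \cite{odorney,lrz} is then more useful. Its constant $\omega^*$ is smaller than $\omega'$ by at least $m\ell$.

\begin{prop}\label{prop:small}
Let $D$ be a $\bq$-divisor on $\bp^m$ of degree $\delta>0$, and put
\[
\omega^*:=\ell+\sum_ia_i\min\Bigl(\ell_i,\frac{1-1/k_i}\delta\Bigr).
\]
Then $R$ is generated in degrees at most $\omega^*$, with relations generated in degrees at most $\tau:=\max(2\omega^*,\ \omega^*+\max_ia_i/\delta)$.
\end{prop}

\begin{proof}
Put $g(d):=\deg\lfloor dD\rfloor=d\delta-\sum a_i\{d\alpha_i\}$. Put $\theta_i:=\ell_i\delta$, and let $I:=\{i:\theta_i<1\}$. For $i\in I$ and $c_i:=a_i\ell_i$, we have $\{c_iD\}=\theta_iD_i$. Hence $\theta_i\le1-1/k_i$ and $g(c_i)=0$. Let $z_i$ span $R_{c_i}$.

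Call an integer $d$ \emph{reduced} if $0\le g(d)<\ell\delta$ and $\{d\alpha_i\}<\theta_i$ for all $i\in I$. A reduced integer satisfies $0\le d<\omega^*$. Every $d$ with $g(d)\ge0$ is uniquely of the form
\[
d=d_0+\sum_{i\in I}j_ic_i+j\ell
\]
with $d_0$ reduced, $j_i,j\ge0$ and $\{d_0\alpha_i\}+j_i\theta_i<1$. Namely, $j_i=\lfloor\{d\alpha_i\}/\theta_i\rfloor$ and $j=\lfloor g(d)/(\ell\delta)\rfloor$. Floors are additive in this decomposition, so
\begin{equation}\label{eq:standard}
R_d=R_{d_0}\cdot\prod_{i\in I}z_i^{j_i}\cdot R_\ell^{\,j}.
\end{equation}
This bounds the generators.

Let $Q\to R$ be the algebra with the same minimal generators and only the relations of degree at most $\tau$. Let $V_d\subseteq Q_d$ be the right side of \eqref{eq:standard} computed in $Q$, with $V_d=0$ if $g(d)<0$. Then $V_d=Q_d$ for $d\le\tau$. The kernel of $R_{d_0}\otimes\Sym^jR_\ell\to R_{d_0+j\ell}$ is spanned by binomials that exchange variables between two monomial factors. These come from relations of degree $d_0+\ell$ or $2\ell$. So $V:=\bigoplus V_d$ injects into $R$, and it remains to show that $V=Q$.

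Clearly $R_\ell V\subseteq V$. Also $z_iV_d\subseteq V$ if $\{d_0\alpha_i\}+(j_i+1)\theta_i<1$. Otherwise put $d_1=d_0+(j_i+1)c_i$. Then $d_1\delta<\omega^*\delta+a_i$, so $d_1\le\tau$. Moreover $\{d_1\alpha_i\}<\theta_i$, and the other fractional parts of $d_1D$ are those of $d_0D$. Hence
\[
R_{d_0}z_i^{j_i+1}\subseteq V_{d_1}=R_{d_0'}R_\ell^{\,j'}
\]
with $d_0'\equiv d_1\pmod\ell$ reduced. Multiplying by the remaining factors of \eqref{eq:standard} gives another product of the form \eqref{eq:standard}. So $z_iV\subseteq V$.

Finally, $R_{d_0'}R_{d_0}\subseteq V$ for any two reduced integers, since $d_0+d_0'\le\tau$. By the previous paragraph, $R_{d_0'}V\subseteq V$. Thus $V$ contains $1$ and is stable under a generating set of $Q$.
\end{proof}

\section{Section Rings of Surfaces}\label{sec:surfaces}

We now prove Theorem~\ref{thm:surface}. The divisors $\lfloor dD\rfloor$ can have negative degree on exceptional curves, so we twist our complexes by $-Z$. The complexes then have homology in infinitely many degrees. We will see that this homology is periodic, and therefore still small.

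\subsection{Big Divisors on Arbitrary Surfaces}
We require of $G$, in addition to the property in Lemma~\ref{lem:G}, that
\begin{equation}\label{eq:gg}
f_*\sco(L)\text{ is globally generated whenever $L$ is integral and $L+\rho H-G$ is ample.}
\end{equation}
To achieve this, add $2f^*H_Y$ to $G$, with $H_Y$ very ample on $Y$. Then $L+jf^*H_Y$ has no higher cohomology for $j\ge-2$. Taking $j\gg0$ in the Leray spectral sequence gives $R^1f_*\sco(L)=0$. It follows that $f_*\sco(L)$ is $0$-regular with respect to $H_Y$, which proves \eqref{eq:gg}.

The exceptional curves have a negative definite intersection matrix. So there is an effective exceptional $Z$ such that $-Z-G-\Delta'$ is $f$-ample for each vertex $\Delta'$ of the box $0\le\Delta'\le\Delta$. Adding a large multiple of $D$ makes these finitely many divisors ample. By convexity, $\nu$ is finite.

For $y\in Y$, let $e_y$ be the least positive integer with $e_yD_Y$ Cartier near $y$. Define $N=\lfloor\nu\rfloor$ and $e_y^+$ as before, and put
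\[
n=N+1,\qquad b=\max_ye_y^+-1,\qquad B=b+n\le\Phi(q,\nu).
\]
Fix an effective integral exceptional $Z$ with $nD-Z-G-\Delta'$ ample for all $0\le\Delta'\le\Delta$. Let $\Sigma$ be the finite set $f(\supp Z)$, and let $\sca$ be as in \eqref{eq:A}. The divisor $e_yD$ is integral near $f^{-1}(y)$, so Lemma~\ref{lem:positive} applies. Also \eqref{eq:window} holds with $e_y$ in place of $e_x$, by the same proof.

\subsubsection*{Periodic modules}
Let $\scv$ be a vector bundle on $X$ and $A$ a $\bq$-divisor. Suppose that $H^1(\scv(A-Z+dD))=0$. Then $H^1$ of the direct image of this sheaf also vanishes, so
\begin{equation}\label{eq:stalks}
\frac{H^0(\scv(A+dD))}{H^0(\scv(A-Z+dD))}=\bigoplus_{y\in\Sigma}\left(\frac{f_*\scv(A+dD)}{f_*\scv(A-Z+dD)}\right)_{\!y}.
\end{equation}
By Lemma~\ref{lem:positive}(3), this applies to $\scv=\sco$, $A=0$ and $d\ge n$. Take $d=e_y^+$ with $y\in\Sigma$. Then $f_*\sco(dD)$ is invertible near $y$, and its subsheaf $f_*\sco(dD-Z)$ is proper at $y$. So there is $g_y\in R_{e_y^+}$ that generates $f_*\sco(e_y^+D)$ at $y$. Fix these elements.

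Call a module $Q$ \textbf{periodic from $s$} if $Q_{\ge s}$ is a direct sum of submodules $Q^y$, for $y\in\Sigma$, such that $g_y\colon Q^y_d\to Q^y_{d+e_y^+}$ is bijective for all $d\ge s$.

\begin{lem}\label{lem:periodic}
\begin{enumerate}
\item A module that is periodic from $s$ is $(s+b)$-small.
\item If $H^1(\scv(A-Z+dD))=0$ for all $d\ge s$, then the quotients \eqref{eq:stalks} with $d\ge s$ form a module that is periodic from $s$.
\item If a map between modules periodic from $s$ respects the decompositions, then its kernel and image are periodic from $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $Q^y/g_yQ^y$ vanishes in degrees at least $s+e_y^+$, and $e_y^+\le b+1$. So (1) follows from Lemma~\ref{lem:small}. For (2), we have $\dv g_y+e_y^+D=0$ over a neighborhood of $y$. So multiplication by $g_y$ identifies the stalks at $y$ in degrees $d$ and $d+e_y^+$. Part (3) is immediate.
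\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We verify the hypotheses of Proposition~\ref{prop:criterion}. Let $R':=M_n(-Z)$, an ideal of $R$.

\emph{Condition} (A). Over $\bk$, use the complex $R'\to R\to\bk$. We have $nD-Z\in\sca$, and $R_+/R'$ is periodic from $n$, hence $B$-small.

Over $U(L)$, use
\[
C_0=V_0\otimes R,\qquad C_i=V_i\otimes M_{iB-b}(-iZ-i\rho H)\quad(i\ge1),
\]
with the differentials induced by \eqref{eq:linear}. These terms have the required form by Lemma~\ref{lem:positive}(3). Let $i\ge0$ and $d\ge(i+1)B-b$. In degree $d$, the cycles in position $i$ are $H^0(\sck_i(dD-iZ))$. By Lemmas~\ref{lem:positive}(3) and~\ref{lem:linear},
\[
H^1\bigl(\sck_{i+1}(dD-(i+1)Z)\bigr)=0,\qquad H^1\bigl(\sck_i(dD-(i+1)Z)\bigr)=0 .
\]
The first vanishing shows that the boundaries are $H^0(\sck_i(dD-(i+1)Z))$. The second then shows that $\hh_i$ is periodic from $(i+1)B-b$. So $\hh_i$ is $(i+1)B$-small.

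\emph{Condition} (B). Let $A\in\sca$ and $W=\{0,\dots,b\}$, and use the notation \eqref{eq:family}. Put
\[
C_0=\bigoplus_{c\in W}U(L_c)(-c),\qquad C_i=\bigoplus_{|J|=i+1}M_B(A_J-Z)\quad(i\ge1).
\]
These terms have the required form by parts (1) and (2) of Lemma~\ref{lem:positive}. By Lemma~\ref{lem:linear}, $H^0(L_c)\cdot R'=M_n(L_c-Z)$. So $C_0$ contains
\[
C_0':=\bigoplus_{c\in W}M_n(L_c-Z)(-c),
\]
and alternating sums of inclusions define a complex over $M(A)$. It has the subcomplex
\[
\cdots\to C_1\to C_0'\to M(A-Z)\to0 .
\]
Apply Lemma~\ref{lem:taylor} to $A-Z+dD$ as in the proof of Lemma~\ref{lem:B}, using \eqref{eq:window} and Lemma~\ref{lem:positive}(2). It shows that the subcomplex is exact in degrees at least $B$, and exact in position $-1$ in degrees greater than $b$. The quotient complex is a single map
\[
\psi\colon C_0/C_0'\to M(A)/M(A-Z).
\]
It therefore suffices to show that $\ker\psi$ is periodic from $B$ and that $\psi$ is onto in degrees greater than $b$. Then $\hh_0$ is $(B+b)$-small, $\hh_{-1}$ is $b$-small, and the other $\hh_i$ vanish in degrees at least $B$.

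By Lemmas~\ref{lem:positive} and~\ref{lem:periodic}(2), the modules $R/R'$, $M(L_c)/M(L_c-Z)$ and $M(A)/M(A-Z)$ are periodic from $n$. In degrees at least $B$, the module $C_0/C_0'$ is the direct sum of the images of the multiplication maps
\[
H^0(L_c)\otimes(R/R')(-c)\to\bigl(M(L_c)/M(L_c-Z)\bigr)(-c).
\]
These maps and $\psi$ are induced by maps of sheaves, so they respect the decompositions \eqref{eq:stalks}. By Lemma~\ref{lem:periodic}(3), $C_0/C_0'$ and $\ker\psi$ are periodic from $B$.

Finally, let $d>b$ and $y\in\Sigma$. Choose $c\in W$ with $d-c\ge n$ and $e_y\mid d-c$. Near $y$, the sheaf $f_*\sco((d-c)D)$ is invertible and
\[
f_*\sco(A+dD)=f_*\sco(L_c)\cdot f_*\sco((d-c)D).
\]
By \eqref{eq:gg}, $H^0(L_c)$ generates $f_*\sco(L_c)$. So the product of $H^0(L_c)$ with the summand at $y$ of $(R/R')_{d-c}$ is the whole summand at $y$ of $(M(A)/M(A-Z))_d$. Hence $\psi$ is onto in degree $d$.
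\end{proof}

\begin{rem}\label{rem:notbig}
Suppose that $X$ is a rational surface and $D$ is not big. Then $R$ is a finitely generated normal graded domain of dimension at most $2$ \cite{zariski}. In dimension at most $1$, it is $\bk$ or a polynomial ring in one variable. In dimension $2$, the curve $\operatorname{Proj}R$ is unirational, so it is $\bp^1$. After dividing all degrees by their greatest common divisor, $R$ is then the section ring of an ample $\bq$-divisor on $\bp^1$ \cite{demazure}, and Theorem~\ref{thm:ample} applies to that divisor.
\end{rem}

\subsection{Hirzebruch Surfaces}
On the Hirzebruch surface $F_a$, let $E$ be a section with $E^2=-a$, let $F$ be a fiber, and put $\sigma=E+aF$. The class $u\sigma+vF$ is ample if and only if $u,v>0$. Let $\Delta^\circ$ be $\Delta$ with any multiple of $E$ removed.

\begin{cor}\label{cor:hirz}
Let $D$ be a big $\bq$-divisor on $F_a$. Then $t_p\le p\,\Phi(q',\nu')$ for all $p$, where $q'$ and $\nu'$ are as follows.
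\begin{enumerate}
\item If $D\cdot E>0$, then $q'=\max_xe_x$ and
\[
\nu'=\max\Bigl(\frac{\Delta\cdot F+1}{D\cdot F},\ \frac{\Delta^\circ\cdot E}{D\cdot E}\Bigr).
\]
\item If $D\cdot E\le0$, then $a\ge1$. Let $e_E$ be the least common multiple of the denominators in $P:=D+\frac{D\cdot E}aE$ of the components that meet $E$, including $E$ itself. Then
\[
q'=\max\Bigl(e_E,\ \max_{x\notin E}e_x\Bigr),\qquad \nu'=\frac{\Delta\cdot\sigma+3a}{D\cdot\sigma}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Pushing forward to $\bp^1$ shows that $H^1(u\sigma+vF)=0$ for integers $u,v\ge-1$, and that $H^2(u\sigma+vF)=0$ for $u\ge-1$. So we may take $H=\sigma+F$ and $\rho=1$. We may also take $G=\sigma$: if $L+H-G$ is ample, then $L\sim u\sigma+vF$ with $u\ge1$ and $v\ge0$, so $L$ is regular. In case (1) the divisor $D$ is ample, and the claim is Theorem~\ref{thm:ample}.

In case (2), let $f$ be the contraction of $E$ defined by $|\sigma|$. The same vanishing shows that $f_*\sco(L)$ is $0$-regular for $L$ as above, so \eqref{eq:gg} holds. The positive part of $D$ is $P$, which is numerically $\frac{D\cdot\sigma}a\sigma$. An integral divisor of degree zero on $E$ is linearly equivalent to a multiple of $\sigma$. So the Cartier index of $f_*P$ at $f(E)$ is $e_E$.

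Take $Z=zE$ with $z=\lfloor\Delta^\circ\cdot E/a\rfloor+1$. For $0\le\Delta'\le\Delta^\circ+E$, the divisor $\lambda P-Z-\sigma-\Delta'$ has positive degree on $E$. Its degree on $F$ is at least $(\lambda D\cdot\sigma-\Delta\cdot\sigma-3a)/a$. So it is ample for $\lambda>\nu'$, and Theorem~\ref{thm:surface} applies to $P$.
\end{proof}

\section{Further Questions}\label{sec:questions}
\refstepcounter{subsection}

Theorem~\ref{thm:tight} determines the worst case asymptotically for each fixed ratio $\nu/q$. It does not determine the worst case for every individual pair $(q,\nu)$. For example, on $\bp^m$ with $q$ fixed and $\nu\to\infty$, Proposition~\ref{prop:small} bounds the generators by $\nu+\lcm(1,\dots,q)$, while $\Phi(q,\nu)$ is about $2\nu$.

\begin{question}
How fast must $\nu$ grow with $q$ for the largest possible degree of a generator to drop from $(2+o(1))\nu$ to $(1+o(1))\nu$?
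\end{question}

The proof of Theorem~\ref{thm:surface} uses the finiteness of the image of the exceptional locus. We have not treated contractions without this property.

\begin{question}
Does the bound $t_p\le p\,\Phi(q,\nu)$ hold, with a similar threshold $\nu$, for all semiample $\bq$-divisors in dimension at least three?
\end{question}

\end{document}
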